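\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\ox}{\otimes}
\newcommand{\too}{\longrightarrow}
\newcommand{\wF}{\widetilde{F}}

\begin{document}

\title[Rational homotopy groups of a moduli space]{On the symplectic
and Torelli actions on the rational homotopy groups of a moduli space
of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14H60; Secondary: 55P62, 57K20.}
\keywords{Moduli space, minimal model, symplectic group, Torelli group.}

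\begin{abstract}
Let $\cN_X$ be the moduli space of stable rank two bundles with fixed
odd determinant on a curve of genus $g\geq 2$. We give a short proof,
uniform in $g$, of the theorem of Biswas and Mu\~noz that
$\pi_n(\cN_X)\ox\CC$ is a non--trivial representation of $\Sp(2g,\CC)$,
and of the mapping class group, for every $n\geq 2g$. They also state
that the mapping class group acts through $\Sp(2g,\ZZ)$. We prove this
for $g=2$, and up to semisimplification for all $g$. We show that the
statement without semisimplification is false for every $g>2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a compact connected Riemann surface of genus $g\geq 2$ with
a marked point $x_0$. The stable bundles on $X$ of rank two and
determinant ${\mathcal O}_X(x_0)$ form a simply connected projective
manifold $\cN_X$; any other determinant of odd degree gives the same
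variety. The description of $\cN_X$ by unitary representations
\cite{NS} makes the mapping class group $\Gamma$ of $(X,x_0)$ act on it
by diffeomorphisms. So $\Gamma$ acts on the groups $\pi_n(\cN_X)$.

Biswas and Mu\~noz \cite{BM} introduced a second action. They built a
minimal model of $\cN_X$ on which the symplectic group acts, and this
makes $\pi_n(\cN_X)\ox\CC$ an algebraic representation of
$\Sp(2g,\CC)$. We call it the \emph{symplectic action}. It is defined
over $\QQ$ (see Section \ref{sec:models}). The two actions are related
as follows.

\begin{thm}\label{thm:graded}
Each $\pi_n(\cN_X)\ox\QQ$ has a finite filtration, preserved by both
actions, on whose graded pieces every element of $\Gamma$ acts as its
image in $\Sp(2g,\ZZ)$ does. Thus the semisimplification of the
$\Gamma$--module $\pi_n(\cN_X)\ox\CC$ factors through $\Sp(2g,\ZZ)$,
and it extends to a representation of $\Sp(2g,\CC)$ isomorphic to the
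symplectic action.
\end{thm}

Our main purpose is to give a short proof of \cite[Theorem 1.2]{BM},
which is the next statement.

\begin{thm}\label{thm:main}
For every $n\geq 2g$, the symplectic actions of $\Sp(2g,\CC)$ on
$\pi_n(\cN_X)\ox\CC$ and of $\Sp(2g,\ZZ)$ on $\pi_n(\cN_X)\ox\QQ$ are
non--trivial, and so is the action of $\Gamma$ on $\pi_n(\cN_X)$.
\end{thm}

\begin{cor}
The space $\pi_*(\cN_X)\ox\QQ$ has infinite dimension, that is, $\cN_X$
is rationally hyperbolic. \hfill $\Box$
\end{cor}

The only earlier proof that we know is the one in \cite{BM}. It starts
from the full presentation of the cohomology ring \cite{KN, ST} and
computes the minimal model in low degrees. It then runs four inductions
on tensor products of irreducible representations, according to the
parity of $n$ and to whether $g=2$. We keep two of its ideas: the
equivariant model, and repeated multiplication by classes of degree
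three. The simplification is to multiply by a single class $\gamma_1$.
The proof becomes the recursion
$$
dv_{n+2}\,=\,\gamma_1 v_n\, ,
$$
which can be continued indefinitely because $\gamma_1^2=0$. A count of
dimensions starts it, so no explicit relation in the cohomology ring is
needed. Theorems \ref{thm:graded} and \ref{thm:main} are proved in
Sections \ref{sec:cohomology}--\ref{sec:main}.

Theorem 1.1 of \cite{BM} asserts more than Theorem \ref{thm:graded},
namely that no filtration is needed. In particular the Torelli group
$\ker(\Gamma\to\Sp(2g,\ZZ))$ would act trivially on
$\pi_*(\cN_X)\ox\QQ$. We do not prove that assertion in general,
because it holds only in genus two. Sections \ref{sec:two} and
\ref{sec:general}, on which the theorems above do not depend, establish
the following.

\begin{thm}\label{thm:torelli}
\mbox{}
\begin{itemize}
\item[(i)] If $g=2$, then $\Gamma$ acts on $\pi_*(\cN_X)\ox\QQ$ through
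the symplectic action of $\Sp(4,\ZZ)$.
\item[(ii)] If $g>2$, then the Torelli group acts non--trivially on
$\pi_{2g+2}(\cN_X)\ox\QQ$.
\end{itemize}
\end{thm}

The proof of \cite[Theorem 5.2]{BM} assumes that two automorphisms of
the minimal model which agree on cohomology also agree on
indecomposables. In general they agree only up to a unipotent
transformation. This unipotence is due to Sullivan \cite[\S 6]{Su}, and
Theorem \ref{thm:graded} is a direct application of it. See \cite{Ha2}
for such unipotent actions on the homotopy groups of other K\"ahler
manifolds. Daemi and Scaduto \cite{DS}, extending a result of Smith in
genus two, detect mapping classes of $X$ through their action on
$\cN_X$ up to symplectic isotopy; Theorem \ref{thm:torelli} concerns
the action up to homotopy.

\section{Cohomology of $\cN_X$}\label{sec:cohomology}

Coefficients are rational unless stated otherwise. Put $H=H^*(\cN_X)$
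and $G=\Sp(2g,\QQ)$. All $G$--modules will be algebraic, hence
completely reducible. The subgroup $\Sp(2g,\ZZ)$ is Zariski dense in
$G$.

Let $e_1,\ldots,e_{2g}$ be a symplectic basis of $H^1(X,\ZZ)$, with
$e_ie_{g+i}=\eta$ the class of a point. For a universal bundle $\cU$ on
$X\times\cN_X$, write
\begin{equation}\label{eqn:Delta}
\Delta\,:=\,-\tfrac14\,c_2({\rm End}\,\cU)\,=\,
\eta\,\alpha+\sum_{i=1}^{2g}e_i\gamma_i+\beta\, ,
\end{equation}
where $\alpha,\gamma_i,\beta\in H$ have degrees $2,3,4$. We use two
classical facts \cite{Ne1, Ne2, AB}: these classes generate $H$, and
\begin{equation}\label{eqn:Poincare}
\sum_n (\dim H^n)\,z^n\,=\,
\frac{(1+z^3)^{2g}-z^{2g}(1+z)^{2g}}{(1-z^2)(1-z^4)}\, .
\end{equation}

Let $A$ be the free graded commutative algebra on
$\alpha,\gamma_1,\ldots,\gamma_{2g},\beta$. When $g=2$ we omit $\beta$,
since $H^4$ is then spanned by $\alpha^2$. Let $I$ be the kernel of the
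surjection $F\colon A\too H$. Subtracting eqn.\ \eqref{eqn:Poincare}
from the Poincar\'e series of $A$, we find that $I^n=0$ for $n<2g$, and
\begin{equation}\label{eqn:dim}
\dim I^{2g}\leq 1,\qquad \dim I^{2g+1}=2g,\qquad
\dim I^{2g+2}\geq g(2g-1)\, .
\end{equation}

The class $\Delta$ is defined in families of pointed curves, so it is
$\Gamma$--invariant. Hence $\Gamma$ fixes $\alpha$ and $\beta$, and it
acts on $W=\langle\gamma_1,\ldots,\gamma_{2g}\rangle$ through the
standard representation of $\Sp(2g,\ZZ)$. The corresponding action of
$G$ on $A$ preserves $I$ by Zariski density, so it descends to $H$. We
label the weights so that $\gamma_i$ and $\gamma_{g+i}$ have weights
$L_i$ and $-L_i$, with $\gamma_1$ a highest weight vector. Note that $G$
acts trivially on $I^{2g}$, whose dimension is at most one.

\begin{lemma}\label{lem:start}
For $n=2g$ and $n=2g+1$, there is a highest weight vector
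$r_n\in I^{n+1}$ which has non--zero weight and is divisible by
$\gamma_1$.
\end{lemma}

\begin{proof}
The invariants of $A$ are spanned by the monomials in $\alpha$, $\beta$
and $\sum_{i\leq g}\gamma_i\gamma_{g+i}$. There are none in degree
$2g+1$, and in degree $2g+2$ there are at most
$\frac{g+3}{2}\cdot\frac{g+4}{3}<g(2g-1)$. By eqn.\ \eqref{eqn:dim},
the module $I^{n+1}$ is non--trivial. So it has a highest weight vector
of weight $\sum\lambda_iL_i$ with $\lambda_1>0$. Every monomial of such
a weight contains $\gamma_1$.
\end{proof}

\section{The minimal model and the two actions}\label{sec:models}

Compact K\"ahler manifolds are formal \cite{DGMS}, also over $\QQ$
\cite[\S 12]{Su}. So a minimal model $\rho\colon(M,d)\too(H,0)$ is a
minimal model of $\cN_X$. Its space of indecomposables
$V=M^+/(M^+)^2$ is dual to $\pi_*(\cN_X)\ox\QQ$. A diffeomorphism $f$ of
$\cN_X$ is represented by an automorphism of $M$, which induces $f^*$
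on $H$ and the dual of $\pi_*(f)$ on $V$ (see
\cite[\S\S 12, 15]{FHT}).

We build $M$ by the usual procedure, equivariantly as in \cite{BM}.
Start with $M(2g-2)=(A,0)$ and $\rho=F$. For $n\geq 2g-1$, put
$$
U^n=\ker\big(H^{n+1}(M(n-1))\too H^{n+1}\big),\qquad
M(n)=M(n-1)\ox\textstyle\bigwedge U^n\, ,
$$
with $U^n$ placed in degree $n$. Set $\rho(U^n)=0$, and let $d|_{U^n}$
be a $G$--equivariant choice of representing cocycles. The union $M$ of
the $M(n)$ is a minimal model on which $G$ acts, and $\rho$ is
equivariant. The symplectic action is the dual of the action of $G$ on
$V$. Being algebraic, it extends to $\Sp(2g,\CC)$ after
complexification.

\begin{proof}[Proof of Theorem \ref{thm:graded}]
Let $K$ be the normal subgroup of ${\rm Aut}(M,d)$ which acts trivially
on $H$. Call a $K$--module \emph{unipotent} if it has a finite
filtration with trivial quotients. This property passes to
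subquotients, extensions and tensor products.

We claim that each $V^n$ is unipotent. Let $M_{<n}$ be the subalgebra
generated in degrees less than $n$. There is an exact sequence of
$K$--modules
$$
H^n\too V^n\stackrel{d}{\too}H^{n+1}(M_{<n})\, .
$$
The first term is trivial and the last is unipotent by induction on
$n$. This proves the claim.

Hence the filtration given by $V_0=0$ and $V_{i+1}/V_i=(V^n/V_i)^K$
reaches $V^n$. It is preserved by ${\rm Aut}(M,d)$ because $K$ is
normal. An automorphism representing a mapping class differs by an
element of $K$ from the one given by the corresponding symplectic
matrix. So the two agree on each $V_{i+1}/V_i$. Now dualize. The last
assertion follows from complete reducibility and Zariski density.
\end{proof}

\section{Non--trivial sub--representations in the minimal model}
\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $\rho$ is a surjective quasi--isomorphism, the ideal $\ker\rho$ is
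acyclic. By complete reducibility, there is a $G$--equivariant linear
map $s$ which assigns to each cocycle in $\ker\rho$ a primitive in
$\ker\rho$. Define $v_n\in(\ker\rho)^n$, for all $n\geq 2g$, by
$$
v_{2g}=s(r_{2g}),\qquad v_{2g+1}=s(r_{2g+1}),\qquad
v_{n+2}=s(\gamma_1v_n)\, .
$$
This makes sense: at each step $dv_n$ is a multiple of $\gamma_1$, so
$\gamma_1v_n$ is a cocycle. Each step adds $L_1$ to the weight, so every
$v_n$ has non--zero weight.

We check that every $v_n$ has non--zero image in $V^n$. A decomposable
element of degree at most $2g+1$ lies in $A+\alpha\,U^{2g-1}$. Its
differential lies in $\alpha I^{2g}$ and so has weight zero. Hence
$v_{2g}$ and $v_{2g+1}$ are indecomposable. If $v_n$ is indecomposable,
then $\gamma_1v_n\notin(M^+)^3$, because $M$ is free and $n>3$. Since
$d$ maps $(M^+)^2$ into $(M^+)^3$, the element $v_{n+2}$ is
indecomposable too.

Thus $G$ acts non--trivially on $V^n$ for all $n\geq 2g$. So does
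$\Sp(2g,\ZZ)$, by Zariski density, and so does $\Gamma$, by Theorem
\ref{thm:graded}.
\end{proof}

\begin{remark}
The $v_n$ are highest weight vectors. By \cite{KN}, one may take
$r_{2g}$ and $r_{2g+1}$ of weights $L_1$ and $L_1+L_2$. Then
$v_{2g+2k}$ and $v_{2g+2k+1}$ generate the irreducible modules of
highest weights $(k+1)L_1$ and $(k+1)L_1+L_2$. These are the two series
found in \cite[Theorems 6.3 and 7.1]{BM}.
\end{remark}

\section{The Torelli group for $g=2$}\label{sec:two}

We use the following theorem of Halperin and Lemaire \cite{HL}. If $S$
is a closed simply connected manifold whose rational cohomology algebra
needs at least two generators, then
$\pi_*(S\setminus\{{\rm pt}\})\ox\QQ\too\pi_*(S)\ox\QQ$ is surjective.

\begin{proof}[Proof of Theorem \ref{thm:torelli}(i)]
Let $S\too\cN_X$ be the circle bundle whose Euler class generates
$H^2(\cN_X,\ZZ)=\ZZ$. It is a simply connected $7$--manifold, and
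$\pi_n(S)=\pi_n(\cN_X)$ for $n\geq 3$. Since
$H=\langle1,\alpha,\alpha^2,\alpha^3\rangle\oplus W$, the Gysin sequence
shows that $S$ has Poincar\'e polynomial $1+4z^3+4z^4+z^7$. So
$S\setminus\{{\rm pt}\}$ is rationally a wedge of spheres of dimensions
three and four. By the theorem just quoted, $\pi_*(\cN_X)\ox\QQ$ is
generated under Whitehead products by $\pi_2$, $\pi_3$ and $\pi_4$.

The group $K$ acts trivially on $V^2=H^2$, on $V^3=H^3$ and on
$V^4\cong I^5=\alpha W$. It respects Whitehead products, which are dual
to the quadratic part of $d$ \cite[\S 13]{FHT}. So it acts trivially on
$V$, and the filtration in the proof of Theorem \ref{thm:graded} has a
single step.
\end{proof}

\section{The Torelli group for $g>2$}\label{sec:general}

Assume that $g>2$. For $f$ in the Torelli group, consider the mapping
torus
$$
\cN_f\,=\,\cN_X\times[0,1]\,\big/\,(y,1)\sim(f(y),0)\, .
$$
Let $t$ denote the generator of $H^1(S^1)$, as well as its pull--backs.
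Since $f$ acts trivially on $H$, the Wang sequence reads
$$
0\too H^{n-1}\stackrel{t}{\too}H^n(\cN_f)\too H^n\too0\, .
$$
Lifting the generators, we lift $F$ to an algebra map
$\wF\colon A\too H^*(\cN_f)$. Given $r\in I^{2g+1}$ of weight $L_1$,
there is a $\delta\in A^{2g}$ such that
\begin{equation}\label{eqn:relation}
\wF(r)+t\,\wF(\delta)\,=\,0\, .
\end{equation}
Let $\mu(f,r)$ be the coefficient in $\delta$ of the monomial
$\alpha^{g-3}\gamma_2\gamma_3$, which has weight $L_2+L_3$.

This number does not depend on the choices. For a fixed $\wF$, the
element $\delta$ is unique modulo $I^{2g}$, which has weight zero. Any
other lift is $\wF+t\,\wF\circ\partial$, where $\partial$ is a
derivation of $A$ of degree $-1$, and it replaces $\delta$ by
$\delta-\partial r$. Since $\partial\alpha=0$,
$\partial\gamma_i\in\langle\alpha\rangle$ and $\partial\beta\in W$, only
the weights $L_1\pm L_j$ occur in $\partial r$.

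Theorem \ref{thm:torelli}(ii) follows from the next two lemmas.

\begin{lemma}\label{lem:criterion}
If $\mu(f,r)\neq0$, then $f$ acts non--trivially on
$\pi_{2g+2}(\cN_X)\ox\QQ$.
\end{lemma}

\begin{proof}
Extend scalars to $\RR$, and let $m\colon M\too\Omega^*(\cN_X)$ be the
model map. Let $\Phi$ be an automorphism of $M$ representing $f$. So
there is a map of differential algebras
$$
h\colon M\too\Omega^*(\cN_X\times[0,1])
$$
equal to $m\Phi$ near $0$ and to $f^*m$ near $1$. As $M$ coincides with
$H$ in degrees at most four, $\Phi$ is the identity on $A$. Hence the
forms $h(a)$, $a\in A$, descend to $\cN_f$, and we use them to define
$\wF$.

Put $v=s(r)$ and $\delta=\Phi v-v$. Then $\delta$ is a cocycle in
$M^{2g}=A^{2g}\oplus U^{2g}$, so it lies in $A^{2g}$. Take a smooth
function $\chi$ on $[0,1]$ equal to $-1$ near $0$ and to $0$ near $1$.
The form $h(v)+\chi\,h(\delta)$ descends to $\cN_f$, and its
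differential is $h(r)+d\chi\wedge h(\delta)$. Thus $\delta$ satisfies
eqn.\ \eqref{eqn:relation}.

Having weight $L_1$, the element $r$ is divisible by $\gamma_1$, so we
may put $v'=s(\gamma_1v)\in M^{2g+2}$. Then
$$
d(\Phi v'-v')\,=\,\gamma_1\delta\, ,
$$
and by hypothesis this has a non--zero component of weight
$L_1+L_2+L_3$.

On the other hand, the decomposables of degree $2g+2$ are
$A^{2g+2}+\alpha\,U^{2g}+W\cdot U^{2g-1}$. We have $dU^{2g-1}=I^{2g}$,
and $dU^{2g}=I^{2g+1}$ because $d$ is injective on $\alpha\,U^{2g-1}$.
So the differentials of these decomposables lie in
$\alpha I^{2g+1}+W\cdot I^{2g}$. Each summand is a $G$--module of
dimension at most $2g$. Neither contains the weight $L_1+L_2+L_3$,
whose Weyl orbit has $8\binom g3>2g$ elements. Hence $\Phi v'-v'$ is
non--zero in $V^{2g+2}$.
\end{proof}

To find $f$ we use the Johnson homomorphism. Let $Y\too S^1$ be the
mapping torus of $f$ on $X$, with the section given by $x_0$. Extend
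$e_i$ to the class in $H^1(Y)$ which vanishes on the section, and
extend $\eta$ to the Poincar\'e dual of the section. Then
$\eta e_i=\eta^2=0$. Johnson's theorem \cite{Jo}, in the form given in
\cite[\S\S 3--4]{Ha1}, says that every integral alternating trilinear
form occurs as $\int_Ye_ie_je_k$ for some $f$ in the Torelli group.
Choose $f$ so that this number is $\pm1$ when
$\{i,j,k\}=\{g+1,2,3\}$, and is zero otherwise.

\begin{lemma}\label{lem:Mumford}
For this $f$, there is an $r\in I^{2g+1}$ of weight $L_1$ with
$$
\mu(f,r)\,=\,\pm\,\frac{2^{g-2}}{(g-3)!}\, .
$$
\end{lemma}

\begin{proof}
We carry out Mumford's construction of relations (see
\cite[\S 9]{AB}) over a circle.

\smallskip\noindent
\textbf{The relation.} Over the moduli space of pointed curves without
automorphisms, take the family of moduli spaces and the family of
Jacobians. Since the degree is odd and there is a marked point, they
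carry a universal bundle $\cU$ and a Poincar\'e bundle ${\mathcal P}$.
On each curve, $E=\cU\ox{\mathcal P}\ox{\mathcal O}((2g-2)x_0)$ is
stable of degree $4g-3$, so it has no $H^1$. Its direct image
${\mathcal E}$ is therefore a vector bundle of rank $2g-1$.

Pull everything back along a loop with monodromy $f$. Then
${\mathcal E}$ lives on a bundle of Jacobians $Z\too\cN_f$, and $E$
lives on the total space of $p\colon Y\times_{S^1}Z\too Z$. By
Leray--Hirsch, eqn.\ \eqref{eqn:Delta} now defines lifts of
$\alpha,\gamma_i,\beta$ to $\cN_f$, and hence a map $\wF$. Similarly,
if $T_p$ is the vertical tangent bundle,
$$
\tfrac12\big(c_1(E)+c_1(T_p)\big)=(g-\tfrac12)\eta+\xi+x\, ,\qquad
\xi=\sum e_i\phi_i\, ,
$$
with $x\in H^2(Z)$ and $\phi_i\in H^1(Z)$. The $\phi_i$ restrict to a
basis of $H^1$ of the Jacobian, so
$H^*(Z)=H^*(\cN_f)\ox\bigwedge(\phi_1,\ldots,\phi_{2g})$. We write
$\int$ for the coefficient of $\phi_1\cdots\phi_{2g}$.

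We have $\ch(E)=e^{c_1(E)/2}\,2\cosh\sqrt\Delta$. Also $c_1(T_p)^2=0$,
since $T_p$ comes from the $3$--manifold $Y$. So
Grothendieck--Riemann--Roch gives
\begin{equation}\label{eqn:GRR}
e^{-x}\,\ch({\mathcal E})\,=\,
p_*\big(e^{(g-1/2)\eta+\xi}\;2\cosh\sqrt\Delta\,\big)\, .
\end{equation}
Let $c$ be the total Chern class corresponding to this character. It
has $2g-1$ Chern roots, namely those of ${\mathcal E}$ shifted by $-x$.
Hence $c_{2g}=0$, and so $\int\phi_1c_{2g}=0$ in $H^{2g+1}(\cN_f)$.

We now regard $c$ as a formal series in $t$, the $\phi_i$ and the
generators of $A$. Let $D$ be the even derivation with
$D\phi_i=\gamma_i$ which kills $t$ and $A$. Put
$\zeta=D\xi=\sum e_i\gamma_i$, so that $\Delta=\eta\alpha+\zeta+\beta$,
and put
$$
Q=p_*(\xi^2/2)=-\sum_{i=1}^g\phi_i\phi_{g+i}\, ,\qquad
T=p_*(\xi^3/6)=\pm\,t\,\phi_{g+1}\phi_2\phi_3\, .
$$
The other monomials in $\eta,\xi,\zeta$ with non--zero direct image
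are given by $p_*\eta=1$ and
\begin{gather*}
p_*(\xi\zeta)=DQ,\qquad p_*(\zeta^2)=D^2Q,\\
p_*(\xi^2\zeta/2)=DT,\qquad p_*(\xi\zeta^2)=D^2T,\qquad
p_*(\zeta^3)=D^3T .
\end{gather*}
Write $\int\phi_1c_{2g}=r+t\delta$ with $r,\delta\in A$. Then eqn.\
\eqref{eqn:relation} holds, and in particular $r\in I^{2g+1}$. If
$\phi_i$ is given the weight of $\gamma_i$, then $c$ has weight zero
modulo $t$. So $r$ has weight $L_1$.

\smallskip\noindent
\textbf{The coefficient.} To compute $\mu(f,r)$ we may set $\beta=0$
and $\gamma_i=0$ for $i\neq2,3$. Then $D^2Q=D^3T=0$. As
$2\cosh\sqrt\Delta=2+\Delta+\Delta^2/12+\cdots$, the right side of
eqn.\ \eqref{eqn:GRR}, arranged by degree, is
$$
(2g-1)+(\alpha+2Q)+(DQ+2T)+DT+\tfrac1{12}D^2T\, .
$$
From $\log c=\sum_{k\geq1}(-1)^{k-1}(k-1)!\,\ch_k$ and $t^2=0$, we get
$$
c\,=\,e^{\alpha+2Q-DQ}\,\big(1-2T+2DT-\tfrac12D^2T\big)\, .
$$
The substitution $e^{D/2}\colon\phi_i\longmapsto\phi_i+\gamma_i/2$
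fixes $\phi_1$ and does not change $\int$. Applying it gives
$$
\int\phi_1c\,=\,
e^\alpha\int\phi_1\,e^{2Q}\,\big(1-2T+DT+\tfrac14D^2T\big)\, .
$$
In $e^{2Q}$ the variables occur only in the pairs $\phi_i\phi_{g+i}$.
Every monomial of $\phi_1$, $\phi_1T$ and $\phi_1DT$ has an unpaired
variable, so these terms contribute nothing. Since
$D^2T=\pm2\,t\,\phi_{g+1}\gamma_2\gamma_3$, we are left with
$$
\int\phi_1c\,=\,\pm\,2^{g-2}\,t\,e^\alpha\,\gamma_2\gamma_3\, .
$$
The part of degree $2g+1$ gives the stated value of $\mu(f,r)$.
\end{proof}

\begin{thebibliography}{DGMS}

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, The Yang--Mills equations
over Riemann surfaces, \textit{Philos. Trans. Roy. Soc. London Ser. A}
\textbf{308} (1983), 523--615.

\bibitem[BM]{BM} I. Biswas and V. Mu\~noz, On the rational homotopy
type of a moduli space of vector bundles over a curve,
arXiv:math/0605542.

\bibitem[DS]{DS} A. Daemi and C. Scaduto, The mapping class group
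action on the odd character variety is faithful, arXiv:2503.13350.

\bibitem[DGMS]{DGMS} P. Deligne, P. Griffiths, J. Morgan and D.
Sullivan, Real homotopy theory of K\"ahler manifolds, \textit{Invent.
Math.} \textbf{29} (1975), 245--274.

\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas,
\textit{Rational homotopy theory}, Grad. Texts in Math. 205, Springer,
2001.

\bibitem[Ha1]{Ha1} R. Hain, Torelli groups and geometry of moduli
spaces of curves, in \textit{Current topics in complex algebraic
geometry}, MSRI Publ. 28, 1995, 97--143; arXiv:alg-geom/9403015.

\bibitem[Ha2]{Ha2} R. Hain, Mapping class groups of simply connected
K\"ahler manifolds, arXiv:2304.01410.

\bibitem[HL]{HL} S. Halperin and J.-M. Lemaire, Suites inertes dans les
alg\`ebres de Lie gradu\'ees, \textit{Math. Scand.} \textbf{61} (1987),
39--67.

\bibitem[Jo]{Jo} D. Johnson, An abelian quotient of the mapping class
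group ${\mathcal I}_g$, \textit{Math. Ann.} \textbf{249} (1980),
225--242.

\bibitem[KN]{KN} A. D. King and P. E. Newstead, On the cohomology ring
of the moduli space of rank 2 vector bundles on a curve,
\textit{Topology} \textbf{37} (1998), 407--418.

\bibitem[NS]{NS} M. S. Narasimhan and C. S. Seshadri, Stable and
unitary vector bundles on a compact Riemann surface, \textit{Ann. of
Math.} \textbf{82} (1965), 540--567.

\bibitem[Ne1]{Ne1} P. E. Newstead, Topological properties of some
spaces of stable bundles, \textit{Topology} \textbf{6} (1967),
241--262.

\bibitem[Ne2]{Ne2} P. E. Newstead, Characteristic classes of stable
bundles of rank 2 over an algebraic curve, \textit{Trans. Amer. Math.
Soc.} \textbf{169} (1972), 337--345.

\bibitem[ST]{ST} B. Siebert and G. Tian, Recursive relations for the
cohomology ring of moduli spaces of stable bundles, \textit{Turkish J.
Math.} \textbf{19} (1995), 131--144.

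\bibitem[Su]{Su} D. Sullivan, Infinitesimal computations in topology,
\textit{Publ. Math. IH\'ES} \textbf{47} (1977), 269--331.

\end{thebibliography}

\end{document}
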